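\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amssymb}

\title[Free entropy and Brown measures of polynomials]{Inequalities for free
entropy in terms of Brown measures of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\A}{{\mathcal{A}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\Oo}{{\mathcal{O}}}
\newcommand{\dd}{\,{\mathrm{d}}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\od}{od}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{abstract}
\'Sniady bounded the microstate free entropy of one non--selfadjoint operator
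by the logarithmic energy of its Brown measure. We prove such a bound for any
number of operators and the Brown measure of any nonconstant polynomial in them
(without adjoints). Thus finite free entropy forces all these Brown measures to
have finite logarithmic energy. The bound is explicit, and it is optimal in the
class of polynomials whose leading part does not vanish on scalars. The main
tool is the Ohsawa--Takegoshi extension theorem. We also strengthen the
original inequality by a Wasserstein term, which shows that $DT$--operators are
its only extremizers of finite entropy.
\end{abstract}

\maketitle

\section{Introduction}

Voiculescu's free entropy $\chi$ \cite{Voi94} measures the volume of the set of
matrices which imitate a given tuple of operators. One expects that a tuple of
finite entropy, and everything built from it algebraically, has regular
spectral data. For one non--selfadjoint operator $x$ with Brown measure $\mu_x$,
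\'Sniady \cite{Sni03} proved that
\begin{equation}
\label{eq:sniady}
\chi(x)\leq \Sigma(\mu_x)+\frac54+\log\big(\pi\sqrt{2\od_x}\big),
\end{equation}
where
$$\Sigma(\mu)=\iint\log|z-w|\dd\mu(z)\dd\mu(w),\qquad
\od_x=\phi(x^*x)-\int|z|^2\dd\mu_x(z).$$
Equality holds for the $DT$--operators of Dykema and Haagerup \cite{DH04}.

The proof of \eqref{eq:sniady} uses the triangular form of a single matrix. It
gives no information about the Brown measure of, say, $x_1x_2-x_2x_1$. For
selfadjoint polynomials, finiteness of $\Sigma$ under finite free entropy was
conjectured by Charlesworth and Shlyakhtenko \cite{CS16}, and Banna and Mai
\cite{BM20} proved it under finite free Fisher information. Regularity of Brown
measures is known for polynomials in semicircular or circular systems, see
\cite{CKMYZ} and its use of \cite{SS15}. We know of no earlier result for Brown
measures of general polynomials which assumes only finite entropy.

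In this article we show (Theorem \ref{thm:main}) that every polynomial $P$ of
degree $d\geq1$ in $n$ non--commuting variables satisfies
$$\chi(x_1,\dots,x_n)\leq\frac{\alpha}{d}\,\Sigma\big(\mu_{P(x_1,\dots,x_n)}\big)
+\Big(n-\frac\alpha2\Big)\log\sum_i\phi(x_i^*x_i)+C,$$
with an explicit $C$ depending only on $n$ and on the leading part of $P$. Here
$\alpha=1$ if the leading part does not vanish identically on scalars, and then
the coefficient and the constant are the best possible for this class.
Otherwise $\alpha=1/d$.

The idea is to replace the triangular form by a resultant. If the energy is
very negative, then $\det(P(A)\otimes1-1\otimes P(A'))$ is very small for all
pairs of microstates $A,A'$. We bound the Gaussian measure of this event by a
negative moment. The Ohsawa--Takegoshi theorem lets us replace $P$ in this
moment by a monomial, at a cost which is only polynomial in the size of the
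matrices. For a monomial the eigenvalue density is explicit.

We then return to \eqref{eq:sniady} and prove that its deficit controls the
Wasserstein distance from $x$ to a $DT$--operator (Theorem \ref{thm:transport}).
This determines the cases of equality. We do not treat general polynomials
involving adjoints; Section \ref{sec:comparison} states what remains open.

\section{Preliminaries}

\subsection{Microstate free entropy}
Throughout, $\A$ is a von Neumann algebra with a faithful normal tracial state
$\phi$, and $\tr$ is the normalized trace on the algebra $\M_N$ of complex
$N\times N$ matrices. In both, $\|\cdot\|_2$ is the norm given by the trace.

For $x=(x_1,\dots,x_n)\in\A^n$ let $\Gamma_R(x;k,N,\epsilon)$ be the set of
$A\in\M_N^n$ such that $\|A_i\|\leq R$ and every $*$--moment of $A$ of length
at most $k$ is within $\epsilon$ of the corresponding moment of $x$. With
$\vol$ the Lebesgue measure in the real and imaginary parts of the entries,
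$$\chi(x)=\sup_R\inf_{k,\epsilon}\limsup_{N\to\infty}
\Big[\frac1{N^2}\log\vol\Gamma_R(x;k,N,\epsilon)+n\log N\Big].$$
This is the entropy of the $2n$ real and imaginary parts of the $x_i$. We put
$$M=\sum_i\phi(x_i^*x_i).$$

A \emph{Gaussian matrix of variance $v$} has independent centered circular
complex Gaussian entries $g$ with $\E|g|^2=v$. Let $\gamma_{N,t}$ be the law of
$n$ independent Gaussian matrices of size $N$ and variance $t/N$. The formula
for its density shows that for $\Gamma=\Gamma_R(x;k,N,\epsilon)$ and $k\geq2$
\begin{equation}
\label{eq:gauss}
\frac1{N^2}\log\vol\Gamma+n\log N\leq
n\log(\pi t)+\frac{M+n\epsilon}{t}+\frac1{N^2}\log\gamma_{N,t}(\Gamma).
\end{equation}
In particular $\chi(x)\leq n\log(\pi eM/n)$. This is Voiculescu's bound, which
is attained by free circular elements of equal variance.

\subsection{Brown measure and resultants}
The Brown measure \cite{Bro86} of $y\in\A$ is the probability measure $\mu_y$,
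supported in the spectrum of $y$, such that
$$\phi(\log|y-z|)=\int\log|z-w|\dd\mu_y(w)\qquad(z\in\C).$$
For a matrix it is the normalized counting measure of the eigenvalues. For a
polynomial $q$, the measure $\mu_{q(y)}$ is the image of $\mu_y$ under $q$. The
uniform measure on a disc of radius $r$ has energy $\Sigma=\log r-\frac14$.

If $B,B'\in\M_N$ have eigenvalues $(\lambda_i)$ and $(\lambda'_j)$, we write
$$\Res(B,B')=\det(B\otimes1-1\otimes B')=\prod_{i,j}(\lambda_i-\lambda_j'),
\qquad V(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i).$$

\subsection{$DT$--operators}
Let $\nu$ be a compactly supported probability measure on $\C$ and let $o>0$.
Let $T_N$ be the strictly upper triangular part of a Gaussian matrix of variance
$2o/N$. Let $D_N$ be diagonal, independent of $T_N$, with independent entries of
law $\nu$. The limit $y$ in $*$--moments of $D_N+T_N$ has $\mu_y=\nu$ and
$\od_y=o$ \cite{DH04}. We call it the \emph{$DT$--operator with parameters
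$\nu,o$}. We use the following results.

\begin{theorem}[\cite{Sni03}]
\label{thm:sniady}
Let $x\in\A$, and let $y$ be the $DT$--operator with parameters $\nu,o$.
\begin{enumerate}
\item[(a)] The value of $\chi(x)$ is unchanged if the microstates $A$ are also
required to satisfy $\mu_A\in\Oo$, and the infimum is also taken over the weak
neighbourhoods $\Oo$ of $\mu_x$.
\item[(b)] Inequality \eqref{eq:sniady} holds, and it is an equality for $y$.
\item[(c)] For every $R$ there is $R'$ such that the following holds. If $D_N$
are non--random diagonal matrices with $\|D_N\|\leq R$ and $\mu_{D_N}\to\nu$
weakly, then for all $k,\epsilon$ the probability that
$D_N+T_N\in\Gamma_{R'}(y;k,N,\epsilon)$ tends to $1$.
\end{enumerate}
\end{theorem}

Part (c) is derived from results of Dykema and Haagerup in the proof of the
last theorem of \cite{Sni03}.

\subsection{Extension of holomorphic functions}
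Let $\D$ be the open unit disc. We need a special case of the theorem of Ohsawa
and Takegoshi \cite{OT87}, with the constant found by B\l{}ocki
\cite[Theorem 1]{Blo13}.

\begin{theorem}
\label{thm:OT}
Let $\Omega\subset\C^p$ be a ball and let $\psi$ be plurisubharmonic on
$\Omega\times\D$, with $e^{-\psi(\cdot,0)}$ integrable on $\Omega$. There is a
holomorphic function $f$ on $\Omega\times\D$ such that $f(\cdot,0)=1$ and
$$\int_{\Omega\times\D}|f|^2e^{-\psi}\leq\pi\int_\Omega e^{-\psi(\cdot,0)}.$$
\end{theorem}

\subsection{Products of Gaussian matrices}
Put $h_m=\prod_{k<m}k!$. Stirling's formula gives
\begin{equation}
\label{eq:stirling}
\log h_m=\frac{m^2}2\log m-\frac{3m^2}4+O(m\log m).
\end{equation}

\begin{theorem}[Akemann and Burda \cite{AB12}]
\label{thm:AB}
Let $\omega$ be the law of a product of $d$ independent complex Gaussians of
variance $1$. The eigenvalues of a product of $d$ independent Gaussian matrices
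of size $m$ and variance $1$ have the density
$|V(\lambda)|^2/(m!\,h_m^d)$ with respect to $\omega^{\otimes m}$.
\end{theorem}

\section{The main result: Brown measures of polynomials}

Let $P\in\C\langle X_1,\dots,X_n\rangle$ have degree $d\geq1$. Let $P_d$ be its
homogeneous part of degree $d$, and let $\beta>0$ be the largest modulus of a
coefficient of $P_d$. We define $\alpha$ and $\kappa$ as follows.
\begin{enumerate}
\item[(I)] If $P_d(a)\neq0$ for some $a\in\C^n$, then $\alpha=1$ and
$\kappa=\max|P_d(a)|$, the maximum being over Euclidean unit vectors.
\item[(II)] Otherwise $\alpha=1/d$ and $\kappa=\beta\, d^{-d/2}$.
\end{enumerate}
For $0<c<1$ we put
$$g(c)=\frac{3c}2+(1-c)\log(1-c).$$

\subsection{Passing to the leading part}
The next lemma is a quantitative form of the semicontinuity of complex
singularity exponents, which Demailly and Koll\'ar \cite{DK01} derived from the
Ohsawa--Takegoshi theorem. Averaging over a circle action is the device behind
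Berndtsson's complex Pr\'ekopa theorem \cite{Ber98}. What matters for us is the
mild dependence on the dimension.

\begin{lemma}
\label{lem:leading}
Let $F$ be a holomorphic polynomial on $\C^p$ of degree at most $D$, and let
$F_D$ be its homogeneous part of degree $D$. Let $Z\in\C^p$ have independent
complex Gaussian coordinates of equal variance, and let $Z_W$ be its orthogonal
projection onto a complex subspace $W$. Then for every $c>0$
$$\E|F(Z)|^{-2c}\leq(p+1)\,\E|F_D(Z_W)|^{-2c}.$$
\end{lemma}

\begin{proof}
For fixed $w\in W^\perp$, the polynomial $z\mapsto F(z+w)$ on $W$ has degree at
most $D$, and its part of degree $D$ is $F_D|_W$. By conditioning on $Z-Z_W$ we
may therefore assume $W=\C^p$. We may also assume that the variance is $1$ and
that the right--hand side is finite.

The function $\tilde F(z,s)=s^DF(z/s)$ is a homogeneous polynomial on
$\C^{p+1}$, and $\tilde F(z,0)=F_D(z)$. Hence
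$$\psi(z,s)=2c\log|\tilde F(z,s)|+|z|^2$$
is plurisubharmonic and invariant under
$(z,s)\mapsto(e^{i\theta}z,e^{i\theta}s)$. Let $\Omega$ be a ball centered at
$0$, and let $f$ be given by Theorem \ref{thm:OT}. The function
$\zeta\mapsto f(\zeta z,\zeta s)$ is holomorphic near the closed unit disc, so
$$1=|f(0,0)|^2\leq\frac1{2\pi}\int_0^{2\pi}
|f(e^{i\theta}z,e^{i\theta}s)|^2\dd\theta.$$
Multiply by $e^{-\psi(z,s)}$, integrate over $\Omega\times\D$, and use the
invariance. Letting $\Omega$ increase to $\C^p$ gives
$$\int_{\C^p\times\D}e^{-\psi}\leq\pi\int_{\C^p}|F_D(z)|^{-2c}e^{-|z|^2}.$$
For $0<|s|<1$ the substitution $z=su$ gives
$$\int_{\C^p}e^{-\psi(z,s)}=|s|^{2p-2cD}\int_{\C^p}|F(u)|^{-2c}e^{-|s|^2|u|^2}
\geq|s|^{2p}\int_{\C^p}|F(u)|^{-2c}e^{-|u|^2}.$$
Since $\int_\D|s|^{2p}=\pi/(p+1)$, the lemma follows.
\end{proof}

\subsection{Resultants of products}

\begin{lemma}
\label{lem:product}
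Let $\Pi$ and $\Pi'$ be independent, each a product of $d$ independent Gaussian
matrices of size $m\geq2$ and variance $v$. For $0<c<1$,
$$\log\E|\Res(\Pi,\Pi')|^{-2c}\leq dm^2\big[g(c)-c\log(mv)\big]+O(m\log m),$$
where the implied constant depends only on $c$ and $d$.
\end{lemma}

\begin{proof}
The left--hand side depends on $v$ only through the term $-cdm^2\log v$, so we
take $v=1$. Let $\lambda_i=\xi_{i1}\cdots\xi_{id}$ and
$\lambda'_i=\xi'_{i1}\cdots\xi'_{id}$ for $i\leq m$, where all $\xi_{ij}$ and
$\xi'_{ij}$ are independent complex Gaussians of variance $1$. Cauchy's
determinant $K=\det\big(1/(\lambda_i-\lambda'_j)\big)$ satisfies
$$|K|=\frac{|V(\lambda)V(\lambda')|}{\prod_{i,j}|\lambda_i-\lambda_j'|}.$$
Thus Theorem \ref{thm:AB} gives
\begin{equation}
\label{eq:cauchy}
\E|\Res(\Pi,\Pi')|^{-2c}=(m!\,h_m^d)^{-2}\,
\E\Big[|K|^{2c}\,|V(\lambda)V(\lambda')|^{2-2c}\Big].
\end{equation}
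Expanding the determinant, we have
$$|K|^{2c}\leq(m!)^2\sum_{\sigma\in S_m}\prod_i
|\lambda_i-\lambda'_{\sigma(i)}|^{-2c}.$$
For $a>0$, Hadamard's inequality for the matrix
$\big((a^k/k!)^{d/2}\lambda_i^k\big)_{1\leq i\leq m,\ 0\leq k<m}$ gives
$$|V(\lambda)|^2\,\frac{a^{dm(m-1)/2}}{h_m^d}
\leq\prod_i\sum_{k<m}\prod_j\frac{(a|\xi_{ij}|^2)^k}{k!}
\leq\exp\Big(a\sum_{i,j}|\xi_{ij}|^2\Big),$$
and similarly for $\lambda'$. Choose $a$ so that $(1-c)a=1-1/m$. Then
\eqref{eq:cauchy} is at most
\begin{equation}
\label{eq:productbound}
m!\;h_m^{-2cd}\;a^{-(1-c)dm(m-1)}\;J^m,
\end{equation}
where
$$J=\E\Big[|\lambda_1-\lambda_1'|^{-2c}
\exp\Big(\big(1-\tfrac1m\big)\sum_j\big(|\xi_{1j}|^2+|\xi'_{1j}|^2\big)\Big)\Big].$$
The exponential factor turns each Gaussian density into $m$ times the Gaussian
density of variance $m$. Therefore
$J=m^{2d-cd}\,\E|\lambda_1-\lambda_1'|^{-2c}$. The last expectation is finite:
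since $\E|\xi_{11}-w|^{-2c}\leq\E|\xi_{11}|^{-2c}<\infty$ for every $w\in\C$,
conditioning on the other variables bounds it by $(\E|\xi_{11}|^{-2c})^d$.

Now take the logarithm of \eqref{eq:productbound} and use \eqref{eq:stirling}
together with $\log a=-\log(1-c)+O(1/m)$.
\end{proof}

\subsection{Resultants of polynomials}
Degeneration of matrix polynomials to simpler ones is also used by Glazer and
Hendel \cite{GH19}, in their study of singularities of word maps. The cyclic
block matrices below are familiar from the theory of products of random
matrices, see \cite{AB12}.

\begin{proposition}
\label{prop:moment}
Let $A,A'$ be independent $n$--tuples of independent Gaussian matrices of
variance $v$, whose size $N\geq2d$ is divisible by $d$. For $0<c<1$,
\begin{multline*}
\log\E\big|\Res\big(P(A),P(A')\big)\big|^{-2\alpha c/d}\\
\leq\alpha N^2\Big[g(c)-c\log(Nv)-\frac{2c}d\log\kappa\Big]+O(N\log N),
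\end{multline*}
where the implied constant depends only on $c$, $d$ and $n$.
\end{proposition}

\begin{proof}
The function $F(A,A')=\Res(P(A),P(A'))$ is a holomorphic polynomial in $2nN^2$
variables, of degree at most $D=dN^2$. Its part of degree $D$ is
$F_D=\Res(P_d(A),P_d(A'))$. Each use of Lemma \ref{lem:leading} below adds only
$O(\log N)$ to the logarithm.

\emph{Case} (I). Choose a unit vector $a$ with $|P_d(a)|=\kappa$. Let $W$ be the
subspace of pairs of the form $A_i=a_iB$, $A'_i=a_iB'$. This parametrization is
isometric, so under the Gaussian measure on $W$ the matrices $B,B'$ are
independent Gaussian matrices of variance $v$. On $W$,
$$|F_D|=\kappa^{N^2}|\Res(B^d,B'^d)|
=\kappa^{N^2}\prod_{\zeta^d=1}|\Res(B,\zeta B')|.$$
The $d$ factors have the same law. By Lemma \ref{lem:leading} and H\"older's
inequality,
$$\E|F|^{-2c/d}\leq(2nN^2+1)\,\kappa^{-2cN^2/d}\;\E|\Res(B,B')|^{-2c}.$$
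Apply Lemma \ref{lem:product} with one factor and $m=N$.

\emph{Case} (II). Put $m=N/d$ and divide the matrices into $m\times m$ blocks,
indexed by integers modulo $d$. Let $W$ be the subspace on which all blocks of
$A_i$ and $A'_i$ vanish except those in the positions $(j,j+1)$. Call these
blocks $A_i^{(j)}$ and $A_i'^{(j)}$. Write
$P_d=\sum_w b_wX_{w_1}\cdots X_{w_d}$. On $W$ the matrix $P_d(A)$ is block
diagonal, with blocks
$$Q_j=\sum_w b_w\,A_{w_1}^{(j)}A_{w_2}^{(j+1)}\cdots A_{w_d}^{(j+d-1)}.$$
Define $Q'_j$ from $A'$ in the same way. Then
$F_D=\prod_{j,l}\Res(Q_j,Q'_l)$ on $W$, and the $d^2$ factors have the same law.
By Lemma \ref{lem:leading} and H\"older's inequality,
$$\E|F|^{-2c/d^2}\leq(2nN^2+1)\;\E|\Res(Q_1,Q_1')|^{-2c}.$$

Choose a word $w$ with $|b_w|=\beta$. Apply Lemma \ref{lem:leading} again, to
the homogeneous polynomial $\Res(Q_1,Q_1')$ and the subspace on which
$A_i^{(j)}=A_i'^{(j)}=0$ whenever $i\neq w_j$. There $Q_1=b_w\Pi$ and
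$Q_1'=b_w\Pi'$, with $\Pi,\Pi'$ as in Lemma \ref{lem:product}. Hence
$$\log\E|F|^{-2c/d^2}\leq-2cm^2\log\beta+dm^2\big[g(c)-c\log(mv)\big]
+O(N\log N).$$
Substituting $m=N/d$ and $\beta=\kappa d^{d/2}$ gives the claim.
\end{proof}

\subsection{Resultants of microstates}
The eigenvalues of a microstate need not approximate the Brown measure. We only
need a one--sided bound, and this holds for every microstate.

\begin{lemma}
\label{lem:usc}
Let $y\in\A$, $R\geq\|y\|$ and $S>\Sigma(\mu_y)$. There are $k,\epsilon$ such
that
$$|\Res(B,B')|\leq e^{N^2S}$$
for all $N$ and all $B,B'\in\Gamma_R(y;k,N,\epsilon)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the uniform probability measure on the disc $\{|z|\leq\rho\}$,
and put $L=\log|\cdot|*\sigma$. The function $L$ is continuous and even, and it
decreases to $\log|\cdot|$ as $\rho\downarrow0$. Fix $\rho,\delta>0$ such that
$$\int L*\mu_y\dd\mu_y+4\delta\leq S.$$

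For $\eta>0$ put $u_{\eta,y}(z)=\frac12\phi\big(\log(|y-z|^2+\eta)\big)$, and
define $u_{\eta,B}$ for a matrix $B$ using $\tr$. As $\eta\downarrow0$, the
continuous functions $u_{\eta,y}*\sigma$ decrease to the continuous function
$L*\mu_y$. By Dini's theorem we can fix $\eta$ such that
$u_{\eta,y}*\sigma\leq L*\mu_y+\delta$ on $\{|z|\leq R\}$.

Approximating $\log(s+\eta)$ uniformly by polynomials on $[0,(2R+\rho)^2]$, we
find $k,\epsilon$ such that $u_{\eta,B}\leq u_{\eta,y}+\delta$ on
$\{|z|\leq R+\rho\}$ for every $B\in\Gamma_R(y;k,N,\epsilon)$. For such $B$,
$$L*\mu_B\leq u_{\eta,B}*\sigma\leq L*\mu_y+2\delta
\qquad\text{on }\{|z|\leq R\}.$$
This disc supports $\mu_y$, $\mu_B$ and $\mu_{B'}$. Using the last inequality
for $B$ and then for $B'$, we get
\begin{multline*}
\frac1{N^2}\log|\Res(B,B')|\leq\int L*\mu_B\dd\mu_{B'}
\leq\int L*\mu_y\dd\mu_{B'}+2\delta\\
=\int L*\mu_{B'}\dd\mu_y+2\delta\leq\int L*\mu_y\dd\mu_y+4\delta\leq S.
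\qedhere
\end{multline*}
\end{proof}

\subsection{The main inequality}

\begin{theorem}
\label{thm:main}
Let $P\in\C\langle X_1,\dots,X_n\rangle$ have degree $d\geq1$, with
$\alpha,\kappa$ as in \textup{(I)} and \textup{(II)}. For every $x\in\A^n$ with
$M=\sum_i\phi(x_i^*x_i)>0$,
\begin{equation}
\label{eq:main}
\chi(x)\leq\frac\alpha d\big(\Sigma(\mu_{P(x)})-\log\kappa\big)
+\Big(n-\frac\alpha2\Big)\log\frac{2M}{2n-\alpha}+n\log(\pi e)+\frac\alpha4.
\end{equation}
Furthermore, if $0<r<\sqrt{M/n}$ and
\begin{equation}
\label{eq:radius}
\Sigma(\mu_{P(x)})\leq\log(\kappa r^d)-\frac d4,
\end{equation}
then
\begin{equation}
\label{eq:sharp}
\chi(x)\leq\alpha\log r
+\Big(n-\frac\alpha2\Big)\log\frac{2M-\alpha r^2}{2n-\alpha}+n\log(\pi e).
\end{equation}
\end{theorem}

\begin{proof}
Fix $R>0$, $t>0$, $0<c<1$ and $S>\Sigma(\mu_{P(x)})$. Put
$N'=d\lfloor N/d\rfloor$. For $A\in\M_N^n$ let $\hat A$ be the tuple of upper
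left $N'\times N'$ corners. On tuples of norm at most $R$, passing from $A$ to
$\hat A$ changes each fixed $*$--moment by $O(1/N)$. The norm of $P(\hat A)$ is
bounded in terms of $R$ and $P$.

Apply Lemma \ref{lem:usc} to $y=P(x)$. It follows that, if $k$ is large and
$\epsilon$ is small, then for all large $N$ and all
$A,A'\in\Gamma=\Gamma_R(x;k,N,\epsilon)$,
$$\big|\Res\big(P(\hat A),P(\hat A')\big)\big|\leq e^{N'^2S}.$$
Let $A,A'$ now be independent with law $\gamma_{N,t}$. Markov's inequality gives
$$\gamma_{N,t}(\Gamma)^2\leq e^{2\alpha cN'^2S/d}\;
\E\big|\Res\big(P(\hat A),P(\hat A')\big)\big|^{-2\alpha c/d}.$$
We use Proposition \ref{prop:moment} with size $N'$ and variance $t/N$, and
insert the result into \eqref{eq:gauss}. Letting $N\to\infty$, then
$\epsilon\to0$, and taking the supremum over $R$, we obtain
\begin{equation}
\label{eq:family}
\chi(x)\leq n\log(\pi t)+\frac Mt
+\alpha\Big[\frac cd(S-\log\kappa)-\frac c2\log t+\frac{g(c)}2\Big].
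\end{equation}

For \eqref{eq:main}, take $t=2M/(2n-\alpha)$, and let $c\uparrow1$ and
$S\downarrow\Sigma(\mu_{P(x)})$.

Under \eqref{eq:radius} we may let $S\downarrow\log(\kappa r^d)-d/4$. The
bracket in \eqref{eq:family} becomes
$$\frac c2\log\frac{r^2}t+\frac c2+\frac{1-c}2\log(1-c).$$
Take $t=(2M-\alpha r^2)/(2n-\alpha)$, which exceeds $r^2$, and $c=1-r^2/t$. The
bracket then equals $\frac12\log(r^2/t)+\frac12-r^2/(2t)$, and
\eqref{eq:family} becomes \eqref{eq:sharp}.
\end{proof}

\begin{remark}
\label{rem:adjoints}
Some adjoints can be allowed. Let $P$ be a $*$--polynomial, and let $I$ be a set
of indices such that no $X_i^*$ with $i\in I$ occurs in $P$. Let $d\geq1$ be the
degree of $P$ in the variables $(X_i)_{i\in I}$, and suppose that the part $P_d$
of this degree contains no other variables. Then Theorem \ref{thm:main} holds
as stated. Indeed, in Proposition \ref{prop:moment} we first condition on
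$A_i,A_i'$ for $i\notin I$, which does not affect $F_D$. An example is
$P=X_1^2+X_2X_1X_2^*+X_2^*X_2^3$ with $I=\{1\}$.
\end{remark}

\section{Applications: regularity and extremal operators}

\subsection{Logarithmic energy of polynomials}

\begin{corollary}
Let $P\in\C\langle X_1,\dots,X_n\rangle$ have degree $d\geq1$.
\begin{enumerate}
\item[(a)] If $\chi(x)>-\infty$, then $\Sigma(\mu_{P(x)})>-\infty$. In
particular, $\mu_{P(x)}$ vanishes on Borel sets of logarithmic capacity zero.
\item[(b)] If $x_1,\dots,x_n$ are free circular elements of variance $1$, then
$\Sigma(\mu_{P(x)})\geq\log\kappa-d/4$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from \eqref{eq:main}. In (b) we have $M=n$ and
$\chi(x)=n\log(\pi e)$. If \eqref{eq:radius} held for some $r<1$, then
\eqref{eq:sharp} and $\log(1+s)\leq s$ would give
$0\leq\frac\alpha2(\log r^2+1-r^2)$, which is false.
\end{proof}

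Finite energy is the most that (a) can assert in general. By Theorem
\ref{thm:sniady}(b), every compactly supported probability measure of finite
energy is the Brown measure of an operator of finite entropy.

\subsection{Optimality of the main inequality}

\begin{proposition}
Let $P=X_1^d$, so that $\alpha=\kappa=1$. For all $n$, $d$, $M>0$ and
$0<r<\sqrt{M/n}$, there is a tuple $x$ with $\sum_i\phi(x_i^*x_i)=M$ for which
\eqref{eq:radius} and \eqref{eq:sharp} are equalities. Consequently, in
\eqref{eq:main} the coefficient $1/d$ cannot be increased and the additive
constant cannot be decreased.
\end{proposition}

\begin{proof}
Put $t=(2M-r^2)/(2n-1)$, and let $\nu$ be the uniform measure on
$\{|z|\leq r\}$. Let $x_1$ be the $DT$--operator with parameters $\nu,t/2$. Let
$x_2,\dots,x_n$ be circular of variance $t$, with $x_1,\dots,x_n$ $*$--free. The
total second moment is $r^2/2+t/2+(n-1)t=M$. Since $\nu$ is rotation invariant,
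$$\Sigma(\mu_{x_1^d})=\sum_{\zeta^d=1}\iint\log|z-\zeta w|\dd\nu(z)\dd\nu(w)
=d\Big(\log r-\frac14\Big).$$
By Theorem \ref{thm:sniady}(b), $\chi(x_1)=\log(\pi er\sqrt t)$. Adjoining a
free selfadjoint variable adds its entropy \cite{Voi98}. Applying this to the
real and imaginary parts of $x_2,\dots,x_n$ gives
$$\chi(x)=\log(\pi er\sqrt t)+(n-1)\log(\pi et),$$
which is the right--hand side of \eqref{eq:sharp}. As $r\to0$, the energy tends
to $-\infty$ and the difference between the two sides of \eqref{eq:main} tends
to $0$.
\end{proof}

\subsection{The deficit in \'Sniady's inequality}
The Wasserstein distance $W_2(x,y)$ of Biane and Voiculescu \cite{BV01} is the
infimum of $\|x'-y'\|_2$ over all pairs $x',y'$ in a tracial von Neumann algebra
which have the $*$--distributions of $x$ and $y$ respectively. It vanishes only
when these distributions agree. Deducing free transportation inequalities from
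Gaussian matrix estimates is a known method, see \cite{HU06}. We apply it with
the eigenvalues held fixed.

\begin{theorem}
\label{thm:transport}
Let $x\in\A$ with $\od_x>0$, and let $y$ be the $DT$--operator with parameters
$\mu_x,\od_x$. Then
\begin{equation}
\label{eq:transport}
\chi(x)+\frac{W_2(x,y)^2}{2\od_x}\leq
\Sigma(\mu_x)+\frac54+\log\big(\pi\sqrt{2\od_x}\big).
\end{equation}
In particular, an operator of finite free entropy gives equality in
\eqref{eq:sniady} if and only if it is a $DT$--operator.
\end{theorem}

\begin{proof}
Put $o=\od_x$. By \eqref{eq:sniady} we may assume $W_2(x,y)>0$. Fix
$R\geq\|x\|$, $S>\Sigma(\mu_x)$, $\delta>0$ and $0<w<W_2(x,y)$. Let $R'$ be as
in Theorem \ref{thm:sniady}(c). There are $k\geq2$ and $\epsilon\leq\delta$ such
that, for all $N$,
\begin{equation}
\label{eq:separation}
\|A-B\|_2\geq w\quad\text{if }A\in\Gamma_R(x;k,N,\epsilon),\
B\in\Gamma_{R'}(y;k,N,\epsilon).
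\end{equation}
Otherwise an ultraproduct of matrix algebras would contain copies of $x$ and $y$
at distance at most $w$.

Choose a weak neighbourhood $\Oo$ of $\mu_x$ so small that, for large $N$, every
diagonal matrix $D$ with entries $\lambda_i$, with $\|D\|\leq R$ and with
$\mu_D\in\Oo$ has the following three properties.
\begin{enumerate}
\item[(i)] $|V(\lambda)|^2\leq e^{N^2S}$.
\item[(ii)] $\|D\|_2^2\geq\int|z|^2\dd\mu_x-\delta$.
\item[(iii)] $D+T_N\in\Gamma_{R'}(y;k,N,\epsilon)$ with probability at least
$\frac12$.
\end{enumerate}
For (i), bound $\log|\cdot|$ by the continuous function $L$ from the proof of
Lemma \ref{lem:usc}. Property (ii) follows from weak continuity. If (iii) failed
for every $\Oo$ and arbitrarily large $N$, we would obtain a sequence
contradicting Theorem \ref{thm:sniady}(c).

Let $\tilde\Gamma$ consist of the $A\in\Gamma_R(x;k,N,\epsilon)$ with
$\mu_A\in\Oo$. Let $E_D$ be the set of strictly upper triangular $T$ with
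$D+T\in\tilde\Gamma$. It is empty unless $\|D\|\leq R$ and $\mu_D\in\Oo$. Since
$\tilde\Gamma$ is unitarily invariant, Dyson's integration formula for the Schur
decomposition (see \cite[Section 4.1]{Sni03}) gives
\begin{equation}
\label{eq:dyson}
\vol\tilde\Gamma=\frac{\pi^{N(N-1)/2}}{h_{N+1}}
\int_{\C^N}|V(\lambda)|^2\,\vol(E_D)\dd\lambda.
\end{equation}

By \eqref{eq:separation} and (iii), the set $E_D$ lies at Euclidean distance at
least $w\sqrt N$ from a set which contains $T_N$ with probability at least
$\frac12$. The real coordinates of $T_N$ have variance $o/N$. Gaussian
concentration therefore gives
$$\mathbb P(T_N\in E_D)\leq e^{-N^2w^2/(2o)}.$$
By (ii), every $T\in E_D$ has $\|T\|_2^2\leq o+2\delta$. The density of $T_N$ is
$(N/2\pi o)^{N(N-1)/2}e^{-N^2\|T\|_2^2/(2o)}$, so
$$\vol(E_D)\leq\Big(\frac{2\pi o}N\Big)^{N(N-1)/2}
\exp\Big(N^2\,\frac{o+2\delta-w^2}{2o}\Big).$$
Inserting this, (i) and \eqref{eq:stirling} into \eqref{eq:dyson}, we get
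$$\limsup_{N\to\infty}\Big[\frac1{N^2}\log\vol\tilde\Gamma+\log N\Big]
\leq S+\frac54+\log\big(\pi\sqrt{2o}\big)+\frac{2\delta-w^2}{2o}.$$
By Theorem \ref{thm:sniady}(a) the right--hand side bounds $\chi(x)$. Letting
$S\downarrow\Sigma(\mu_x)$, $\delta\downarrow0$ and $w\uparrow W_2(x,y)$ proves
\eqref{eq:transport}.

Finally, $\chi(x)>-\infty$ implies $\od_x>0$ by \eqref{eq:sniady}. Equality in
\eqref{eq:sniady} then forces $W_2(x,y)=0$. The converse is Theorem
\ref{thm:sniady}(b).
\end{proof}

\subsection{Comparison of the inequalities and open cases}
\label{sec:comparison}
For $n=1$ and $P=X_1$, inequality \eqref{eq:main} is \eqref{eq:sniady} with
$\od_x$ replaced by $\phi(x^*x)$. Inequality \eqref{eq:sharp} coincides with
\eqref{eq:sniady} when $\mu_x$ is uniform on the disc $\{|z|\leq r\}$, and it is
the best bound in terms of the energy and the second moment alone. Thus Theorem
\ref{thm:main} extends this form of \'Sniady's inequality to all polynomials. It
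is Theorem \ref{thm:transport} which improves \eqref{eq:sniady} itself, and the
improvement is strict for every operator of finite entropy other than a
$DT$--operator. As $r^2\to M/n$, the right--hand side of \eqref{eq:sharp} tends
to Voiculescu's bound $n\log(\pi eM/n)$.

Two questions are left open. In case (II) we obtain the coefficient $1/d^2$, and
we do not know whether $1/d$ is valid there as well. More importantly, one would
like a bound of the form \eqref{eq:main} for every nonconstant $*$--polynomial.
We have proved it only for those in Remark \ref{rem:adjoints}. In general the
resultant is not holomorphic in the matrix entries, so Lemma \ref{lem:leading}
does not apply.

\end{document}
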